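# Norm one elements for ring spectra and induction from abelian subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** *By a theorem of Aljadeff and Ginosar, the norm map of a finite group $G$ acting on a ring is surjective as soon as the norm maps of its elementary abelian subgroups are. We determine what becomes of this theorem for a ring spectrum $R$, where surjectivity of the norm amounts to the vanishing of the Tate spectrum $R^{tG}$. We prove that $R^{tG}=0$ if and only if $R^{tA}=0$ for all abelian subgroups $A$ of prime power order, and that no smaller class of groups will do. This gives a Chouinard theorem in every stable $\infty$-category. The proof rests on a nilpotence theorem for general Tate constructions: $R^{tG}$ vanishes if and only if $(MU\otimes R)^{tG}$ does. We also show that elementary abelian subgroups control $R^{tG}$ up to finite chromatic height.*

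&nbsp;

Suppose that a finite group $G$ acts on a ring $R$. An element $x\in R$ has *norm one* if $\sum_{g\in G}g(x)=1$. Aljadeff and Ginosar [1] showed that such an element exists for $G$ whenever one exists for each elementary abelian subgroup. Their result contains Chouinard's criterion for projectivity [6], and it is the starting point of the work of Aljadeff and Kassel [2] on universal formulas for $x$.

The same question can be asked when $R$ is a *ring spectrum* with an action of $G$. A norm one element is then a class in $\pi_0R_{hG}$ that is sent to $1$ by
$$R_{hG}\xrightarrow{\ \mathrm{Nm}\ }R^{hG}\longrightarrow R. \tag{0.1}$$
It exists exactly when the cofibre $R^{tG}$ of $\mathrm{Nm}$ is zero. The endomorphisms of an object of any stable $\infty$-category form a ring spectrum, so this is the universal setting for theorems of Chouinard type.

Elementary abelian subgroups no longer suffice. Let $L$ be a faithful character of $C_4$, and consider the following spectrum with $C_4$-action, built from $2$-adic $K$-theory:
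$$M=\mathrm{cofibre}\,\bigl(1+L^2:KU_2^\wedge\to KU_2^\wedge\bigr). \tag{0.2}$$
Its endomorphism ring has a norm one element for $C_2$, but none for $C_4$. Our main result (Theorems 4.1 and 5.1) identifies the correct class of subgroups.

*A ring spectrum with an action of $G$ has a norm one element for $G$ if and only if it has one for every abelian subgroup of prime power order. For every nontrivial abelian $p$-group $A$ there is a ring spectrum that has a norm one element for each proper subgroup of $A$, but not for $A$.*

It follows, for instance, that a module over the group ring $\Lambda[G]$ of any associative ring spectrum $\Lambda$ is perfect once it is perfect over each such $\Lambda[A]$.

The closest earlier work is that of Mathew, Naumann and Noel [14], [15], which builds on Quillen [16] and Carlson [4]. They show that, with trivial actions, $H\mathbf Z$ lies in the thick tensor ideal generated by the orbits with elementary abelian stabilizers, and that complex cobordism $MU$ lies in the one for abelian stabilizers. This gives the first assertion above for algebras over these and various other spectra. The method cannot apply to all ring spectra. As they deduce from Carlsson's solution of the Segal conjecture [5], the sphere lies in no such ideal generated by the orbits with proper stabilizers when $G$ is a $p$-group.

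We get around this by proving that
$$R^{tG}=0\iff (MU\otimes R)^{tG}=0. \tag{0.3}$$
The nilpotence theorem of Devinatz, Hopkins and Smith [8] gives the corresponding statement for $MU\otimes R^{tG}$. But $(MU\otimes R)^{tG}$ is a completion of that spectrum, and completions can destroy a great deal. For the variant of the Tate construction that kills the transfers from all proper subgroups, the analogue of (0.3) already fails for the sphere and any nonabelian $p$-group. We establish (0.3) for the Tate construction attached to an arbitrary compact dualizable ring (Theorem 3.1), and this also has a consequence for telescopic localizations.

The one deep input is the sublinear vanishing curve of Hopkins and Smith. We use it in a non-effective form. Thus we obtain a bound, independent of $R$, on the complexity of a norm one element, but no explicit formula in the sense of [2].

Section 1 gives several criteria for the vanishing of a Tate construction. Section 2 derives from the vanishing curve a splitting result for cubes of spectra, which is used in Section 3 to prove (0.3). Induction from abelian subgroups is treated in Section 4, and its optimality in Section 5. Section 6 determines what elementary abelian subgroups still detect.

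We work with $\infty$-categories. We write $S$ for the sphere spectrum, $\otimes$ for the smash product, and $S^X$ for the dual of $\Sigma^\infty_+X$. A *$G$-spectrum* is a functor from $BG$ to spectra. A *ring* is an object $R$ with a unit $\mathbf 1\to R$ and a product that is unital up to homotopy. Neither associativity nor commutativity is required.

## 1. Norm one elements and Tate constructions

Let $\mathcal C$ be a presentably symmetric monoidal stable $\infty$-category. We fix a dualizable ring $D\in\mathcal C$ whose dual is compact. Let $j:J\to\mathbf 1$ be the fibre of the unit of $D$. Since $D\to D\otimes D$ has a retraction, we have $j\otimes D=0$.

We write $j^e:J^e\to\mathbf 1$ for the $e$-th tensor power of $j$, and $C_e$ for its cofibre. The object $C_e$ is an iterated extension of the objects $J^i\otimes D$ with $0\le i<e$. Its dual is therefore compact, and so the spectrum-valued functor
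$$X\longmapsto \mathrm{map}(J^e,\,C_b\otimes X) \tag{1.1}$$
preserves colimits for all $e,b\ge0$.

The following notion and its basic properties are taken from [14].

**Definition 1.1.** *An object $X$ is nilpotent if $j^e\otimes X=0$ for some $e$. The least such $e$ is its exponent.*

**Lemma 1.2.** *(a) Exponents are subadditive in cofibre sequences. The nilpotent objects form a thick tensor ideal, and $j^b\otimes C_b=0$ for all $b$.*

*(b) An object $X$ is nilpotent if and only if it lies in the thick subcategory generated by $D\otimes X$.*

*Proof.* Let $X'\to X\to X''$ be a cofibre sequence with $j^a\otimes X'=0$ and $j^b\otimes X''=0$. Then $j^b\otimes X$ lifts to a map $f:J^b\otimes X\to X'$, and $j^{a+b}\otimes X$ factors through
$$f\circ(j^a\otimes1)=(j^a\otimes X')\circ(1\otimes f)=0.$$
This implies (a), and also the "if" part of (b). Conversely, if $j^e\otimes X=0$, then $X$ is a retract of $C_e\otimes X$. Each $J^i\otimes D\otimes X$ has the form $D\otimes Y$, so $X$ lies in the thick tensor ideal generated by $D\otimes X$. For the group actions considered below, $J^i\otimes D$ is a finite sum of shifts of $D$, and the thick subcategory suffices. Statement (b) is meant, and will be used, only in that case. $\square$

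Let $X\to\widehat X$ be Bousfield localization with respect to $D$. We define the *Tate construction* of $X$ to be the spectrum
$$t(X)=\operatorname*{colim}_e\ \mathrm{map}(J^e,\widehat X).$$
For a ring $R$ we denote by $u_e$ the composite $J^e\to\mathbf 1\to R$.

**Proposition 1.3.** *For a ring $R\in\mathcal C$ the following conditions are equivalent.*

1) *$t(R)=0$.*
2) *The class of the unit in $\pi_0t(R)$ is zero.*
3) *$\widehat R$ is nilpotent.*
4) *There is $e\geq 1$ such that $u_e$ lifts along $j^b\otimes R$ for every $b$.*
5) *There is $e$ such that $u_e$ lifts along $j^{e+1}\otimes R$.*

*Proof.* The map $u_e$ lifts along $j^b\otimes R$ exactly when the composite $J^e\to C_b\otimes R$ is null. Since $C_b\otimes R\simeq C_b\otimes\widehat R$, and since $\widehat R$ is a ring, we may assume $R=\widehat R$.

The implications 1) $\Rightarrow$ 2) and 3) $\Rightarrow$ 4) $\Rightarrow$ 5) are clear.

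2) $\Rightarrow$ 3): Some $u_e$ is null, and $j^e\otimes R$ is the composite of $u_e\otimes R$ with the product.

3) $\Rightarrow$ 1): Suppose $j^e\otimes R=0$. Any $f:\Sigma^iJ^m\to R$ satisfies $f\circ(j^e\otimes1)=(j^e\otimes R)\circ(1\otimes f)=0$, so it dies in the colimit.

5) $\Rightarrow$ 3): Tensor the lift of $u_e$ with $R$ and multiply. This gives a map $x:J^e\otimes R\to J^{e+1}\otimes R$ with $(j^{e+1}\otimes R)\,x=j^e\otimes R$. The endomorphism $\varphi=(j\otimes1)\,x$ of $J^e\otimes R$ then satisfies
$$(j^e\otimes R)(1-\varphi)=0.$$
Now $\varphi\otimes D=0$, and $J^e\otimes R$ is $D$-local because $J$ is dualizable. Hence $1-\varphi$ is an equivalence, and $j^e\otimes R=0$. $\square$

Our main example is the category of $G$-spectra, with $D=S^G$. Here $D\otimes X$ is coinduced, or equivalently induced, from the underlying spectrum of $X$. So every object is $D$-local, and the nilpotent objects form the thick subcategory generated by the induced ones. In particular, restriction and coinduction preserve nilpotence.

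If $E_e$ is the $e$-fold join of $G$, then $C_e=S^{E_e}$. As $E_e$ is a finite free $G$-complex, we obtain cofibre sequences
$$(E_{e+}\otimes X)_{hG}\simeq (E_{e+}\otimes X)^{hG}\longrightarrow X^{hG}\longrightarrow\mathrm{map}(J^e,X).$$
Passing to the colimit shows that $t(X)$ is the Tate spectrum $X^{tG}$ of Greenlees and May [9].

The next observation appears, for trivial actions, in work of Clausen and Mathew [7].

**Proposition 1.4.** *A ring $R$ in $G$-spectra has a norm one element if and only if $R^{tG}=0$.*

*Proof.* If $R^{tG}=0$, then $\mathrm{Nm}$ is an equivalence, so the unit is a norm.

Conversely, a norm one element comes from some $\pi_0(E_{e+}\otimes R)_{hG}$. It gives an equivariant map $S\to E_{e+}\otimes R$ whose composite to $R$ has underlying class $1$. The resulting map
$$R\to E_{e+}\otimes R\otimes R\to R$$
is an equivalence on underlying spectra, hence an equivalence. So $R$ is a retract of a nilpotent object. $\square$

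For a discrete ring, $\pi_0R_{hG}$ is the group of coinvariants, and we recover the norm one elements of [1] and [2].

## 2. Homotopical preliminaries

Let $I\to S$ be the fibre of the unit of $MU$. The following strengthening of the nilpotence theorem is due to Hopkins and Smith; see [13, Section 3], and also [11].

**Theorem 2.1.** *For every $c>0$ there is $n_0$ with the following property. If $n\ge n_0$, and if $W$ is a spectrum with $\pi_iW=0$ for $i<-cn$, then the map $\pi_0(I^{\otimes n}\otimes W)\to\pi_0W$ is zero.*

We shall apply it to cubes. A map $a:A\to\mathbf 1$ in $\mathcal C$ defines a cube $T\mapsto A^{\otimes T}$. It is indexed by the subsets $T$ of $\{1,\dots,N\}$, with arrows from larger subsets to smaller ones. We put
$$A^{[m,N]}=\operatorname*{colim}_{|T|\ge m}A^{\otimes T}.$$
These objects form a tower
$$A^{[N,N]}\to\cdots\to A^{[1,N]}\to A^{[0,N]}=\mathbf 1.$$

**Lemma 2.2.** *Let $Q$ be the cofibre of $a$, and assume $a\otimes Q=0$. Then $A^{[m,N]}\to\mathbf 1$ factors through $a^{\otimes m}:A^{\otimes m}\to\mathbf 1$.*

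*Proof.* A map $f:X\to Y$ with $f\otimes Q=0$ lifts to $A\otimes Y$. So a composite of $m$ such maps, with target $\mathbf 1$, lifts to $A^{\otimes m}$. It is therefore enough to show that each map in the tower becomes null after tensoring with $Q$.

The arrow $a\otimes Q$ is equivalent to the zero arrow. Applying this to one factor at a time, we see that our cube, tensored with $Q$, is a direct sum of cubes each concentrated at a single vertex.

Consider the summand with value $Y$ at the vertex $T$. Its colimit over the subsets of cardinality at least $i$ is zero if $|T|<i$. Otherwise it is $Y\otimes Z_i$, where $Z_i$ is the cofibre of $\Sigma^\infty_+K_i\to S$, and $K_i$ is the nerve of the poset of proper subsets of $T$ with at least $i$ elements.

Taking complements identifies $K_i$ with the $(|T|-i-1)$-skeleton of a simplex. Hence $Z_i$ is a sum of spheres of dimension $|T|-i$. The map $Z_{i+1}\to Z_i$ is thus null for dimension reasons. $\square$

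The next proposition is the key step. It turns a section that exists only in $MU$-homology into a true section, at the price of giving up half of the factors in a tensor power.

**Proposition 2.3.** *Let $P\to S$ be a map of spectra such that $1\in MU_0$ lies in the image of $MU_0P$. Then $P^{[n,2n]}\to S$ has a section for all large $n$.*

*Proof.* A preimage of $1$ is carried by a finite spectrum mapping to $P$. So we may assume that $P$ is $(-c)$-connective for some $c>0$. Being a colimit of tensor powers of $P$ with at most $2n$ factors, $P^{[n,2n]}$ is $(-2cn)$-connective. So is the cofibre $W=S/P^{[n,2n]}$. We must show that the canonical map $w:S\to W$ is null.

By hypothesis the map $S\to MU\otimes S/P$ is null. Its fibre is the pushout
$$X=I\sqcup_{I\otimes P}P.$$
Hence $X\to S$ has a section, and so does $X^{\otimes2n}\to S$.

Now consider the diagram $(T,T')\mapsto I^{\otimes T}\otimes P^{\otimes T'}$, indexed by pairs of subsets of $\{1,\dots,2n\}$. The spectrum $X^{\otimes2n}$ is its colimit over the pairs with $T\cup T'=\{1,\dots,2n\}$. Every such pair satisfies
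$$|T|\ge n\quad\text{or}\quad|T'|\ge n. \tag{2.1}$$
Each of the two conditions in (2.1) is preserved when the subsets are enlarged. The colimit over all pairs satisfying (2.1) is therefore the pushout of
$$I^{[n,2n]}\longleftarrow I^{[n,2n]}\otimes P^{[n,2n]}\longrightarrow P^{[n,2n]},$$
which is the fibre of the map
$$S\longrightarrow (S/I^{[n,2n]})\otimes W. \tag{2.2}$$
Since $X^{\otimes 2n}\to S$ factors through this fibre and has a section, the map (2.2) is null.

Lemma 2.2 applies to $I\to S$ and gives a map $S/I^{[n,2n]}\to S/I^{\otimes n}$ under $S$. So $S\to(S/I^{\otimes n})\otimes W$ is null as well. In other words, $w$ lifts to $I^{\otimes n}\otimes W$. By Theorem 2.1, we get $w=0$ for large $n$. $\square$

## 3. Reduction to complex cobordism

We return to an arbitrary pair $(\mathcal C,D)$ as in Section 1. Recall that $\mathcal C$ is tensored over spectra.

**Theorem 3.1.** *For every ring $R\in\mathcal C$ we have $t(R)=0$ if and only if $t(MU\otimes R)=0$.*

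*Proof.* Condition 5) of Proposition 1.3 passes from $R$ to $MU\otimes R$. This gives one implication.

Assume now that $t(MU\otimes R)=0$. Choose $e\ge1$ as in condition 4) for the ring $MU\otimes R$, and put $K=J^{3e}$. There is a fibre sequence of spectra
$$\mathrm{map}(J^e,K\otimes R)\longrightarrow\mathrm{map}(J^e,R)\longrightarrow Z=\mathrm{map}(J^e,C_{3e}\otimes R).$$
Let $z:S\to Z$ be the image of $u_e$. As the functor (1.1) preserves colimits, we have
$$MU\otimes Z\simeq\mathrm{map}(J^e,\,C_{3e}\otimes MU\otimes R).$$
By the choice of $e$, the image of $z$ in $MU_0Z$ is zero. So the fibre $P\to S$ of $z$ satisfies the hypothesis of Proposition 2.3.

By the construction of $P$, and by adjunction, we have a commutative square in $\mathcal C$:
$$\begin{array}{ccc}
J^e\otimes P&\longrightarrow&K\otimes R\\
\downarrow&&\downarrow\\
J^e&\xrightarrow{\ u_e\ }&R.
\end{array}$$
View it as a morphism between its two vertical arrows. Its $2n$-th tensor power is a morphism of cubes. Taking colimits over the subsets with at least $n$ elements, we obtain a commutative square
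$$\begin{array}{ccc}
J^{2en}\otimes P^{[n,2n]}&\longrightarrow&K^{[n,2n]}\otimes R^{\otimes2n}\\
\downarrow&&\downarrow\\
J^{2en}&\xrightarrow{\ u_e^{\otimes2n}\ }&R^{\otimes2n}.
\end{array} \tag{3.1}$$

For large $n$ the left vertical map in (3.1) has a section, by Proposition 2.3. Moreover $j^{3e}\otimes C_{3e}=0$ by Lemma 1.2 (a). So Lemma 2.2 shows that $K^{[n,2n]}\to\mathbf 1$ factors through $K^{\otimes n}=J^{3en}$. Thus $u_e^{\otimes2n}$ lifts to $J^{3en}\otimes R^{\otimes2n}$.

Compose with an iterated product $R^{\otimes2n}\to R$, which preserves units. We find that $u_{2en}$ lifts along $j^{3en}\otimes R$. Since $3en\ge2en+1$, condition 5) of Proposition 1.3 holds for $R$. $\square$

For $G$-spectra this is (0.3). Before pursuing that case we record a chromatic application. Fix a prime $p$, and let $L_n$, $L_n^f$, $L_{K(n)}$ and $L_{T(n)}$ be the usual localizations. The last two differ for $n\ge2$, by Burklund, Hahn, Levy and Schlank [3]. On rings, they nevertheless agree about whether anything survives at lower heights.

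**Corollary 3.2.** *Let $R$ be a $p$-local ring spectrum and let $n\ge1$. Then $L^f_{n-1}L_{T(n)}R=0$ if and only if $L^f_{n-1}L_{K(n)}R=0$.*

*Proof.* Let $\mathcal C$ be the category of $p$-local spectra, and let $D=\mathrm{End}(F)$ with $F$ finite of type $n$. The colimit of the duals of the $J^e$ is $F$-acyclic, and it is obtained from $S_{(p)}$ by attaching finite spectra of type at least $n$. So it is $L_{n-1}^fS$, and $t(X)=L^f_{n-1}L_FX$.

The two spectra in the statement are therefore $t(L_n^fR)$ and $t(L_nR)$. The map $L_n^fR\to L_nR$ becomes an equivalence after tensoring with $MU$, by [17] and the smash product theorem [18]. We conclude by applying Theorem 3.1 to both rings. $\square$

## 4. Induction from abelian subgroups

Let $\mathcal A_G$ be the set of abelian subgroups of $G$ of prime power order, including the trivial one.

**Theorem 4.1.** *Let $G$ be a finite group and let $R$ be a ring in $G$-spectra. The following conditions are equivalent.*

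1) *$R$ has a norm one element for $G$.*
2) *$R^{tG}=0$.*
3) *$(MU\otimes R)^{tG}=0$.*
4) *$R$ has a norm one element for each $A\in\mathcal A_G$.*

*Proof.* The first three conditions are equivalent by Proposition 1.4 and Theorem 3.1. They imply the fourth because restriction preserves nilpotence. It remains to deduce 3) from 4).

We first pass to an arbitrary abelian subgroup $A$, by the argument of [2, Proposition 2.1]. A norm one element for a Sylow subgroup $A_p$ maps to a class in $\pi_0R_{hA}$ whose image under (0.1) is the index $[A:A_p]$. These indices have no common factor, so an integral combination of the classes has norm one. Hence $R$ is nilpotent as an $A$-spectrum.

Next we use Quillen's flag manifold argument [16], as in [15]. Embed $G$ in a unitary group $U(m)$, and let $X$ be the quotient of $U(m)$ by a maximal torus. This is a finite $G$-complex with abelian stabilizers. So $R\otimes S^X$ is a finite extension of shifts of objects $R\otimes S^{G/A}$ with $A$ abelian. Each of these is coinduced from a nilpotent $A$-spectrum. Thus $R\otimes S^X$ is nilpotent.

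By the projective bundle theorem, there are classes in $MU^*(X_{hG})$, one of them being $1$, that restrict to a basis of $MU^*(X)$. They give an equivalence of $G$-spectra from a finite sum of shifts of $MU$ to $MU\otimes S^X$. Therefore $MU\otimes R$ is a retract of the nilpotent object $MU\otimes R\otimes S^X$, and 3) follows from Proposition 1.3. $\square$

The exponent of $R$ bounds the stage of the join filtration of $R_{hG}$ in which a norm one element can be found. The next result is thus a counterpart of the existence of universal formulas in [1] and [2].

**Corollary 4.2.** *For each $G$ and $e$ there is an integer $N(G,e)$ with the following property. Every ring in $G$-spectra that has exponent at most $e$ for each $A\in\mathcal A_G$ has exponent at most $N(G,e)$ for $G$.*

*Proof.* A ring has exponent at most $e$ exactly when $u_e=0$. So the exponent of a product of rings is the supremum of the exponents of the factors. If there were no bound, a product of rings with unbounded exponents for $G$ would contradict Theorem 4.1. $\square$

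We now apply this to rings of endomorphisms.

**Corollary 4.3.** *Let $G$ act on a stable $\infty$-category $\mathcal D$, and let $X\in\mathcal D^{hG}$. Then $X$ lies in the thick subcategory generated by the objects induced from $\mathcal D$ if and only if the same is true of its restriction to each $A\in\mathcal A_G$.*

*Proof.* The category $\mathcal D^{hG}$ is tensored over the $G$-spectra whose underlying spectrum is finite, so Definition 1.1 makes sense in it. Induced objects are killed by $j$, by the projection formula. The proof of Lemma 1.2 then shows that $X$ lies in the given thick subcategory exactly when $j^e\otimes X=0$ for some $e$.

The endomorphisms of the underlying object of $X$ form a ring $R$ in $G$-spectra, and $j^e\otimes X$ is adjoint to $u_e:J^e\to R$. So $X$ is nilpotent if and only if $R$ is. The same holds for each subgroup, and Theorem 4.1 applies. $\square$

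**Corollary 4.4.** *Let $G$ act on an $\mathbf E_1$-ring spectrum $\Lambda$, with skew group ring $\Lambda*G$. A $\Lambda*G$-module is perfect if and only if it is perfect over $\Lambda*A$ for each $A\in\mathcal A_G$.*

*Proof.* Take for $\mathcal D$ the category of $\Lambda$-modules. A perfect $\Lambda*G$-module is nilpotent, and it is perfect over $\Lambda$. Conversely, suppose that $X$ has these two properties. Then $X$ lies in the thick subcategory generated by the perfect module $(\Lambda*G)\otimes_\Lambda X$, by Lemma 1.2 (b). The statement now follows from Corollary 4.3. $\square$

**Remark 4.5.** Theorem 3.1 also applies to a compact Lie group $G$, with $D=S^G$. The flag manifold argument is unchanged. It shows that $R^{tG}=0$ as soon as $R^{tA}=0$ for all closed abelian subgroups $A$.

## 5. The abelian $p$-groups

We now show that Theorem 4.1 is the only constraint, beyond the obvious ones, on the subgroups for which a norm one element exists.

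**Theorem 5.1.** *Let $\mathcal V$ be a set of subgroups of a finite group $G$. There is an $\mathbf E_1$-ring spectrum $R$ with $G$-action such that*
$$\mathcal V=\{H\le G\ :\ R^{tH}=0\}$$
*if and only if $\mathcal V$ is nonempty, is closed under conjugation and passage to subgroups, and contains every $H$ with $\mathcal A_H\subset\mathcal V$.*

We first construct the basic examples, which generalize (0.2).

**Proposition 5.2.** *Let $A$ be a nontrivial abelian $p$-group. There is an $\mathbf E_1$-ring spectrum $R_A$ with $A$-action such that $R_A^{tA}\ne0$, while $R_A^{tB}=0$ for every proper subgroup $B$.*

*Proof.* Let $E$ be a Morava $E$-theory with finite residue field, whose height $n$ is at least the rank of $A$. Let $\mathbf G$ be its $p$-divisible group, and let $A$ act trivially on $E$.

We recall some facts from [10]. For a subgroup $B\le A$ with character group $B^*$, the ring $E^*(BB)$ is concentrated in even degrees. The ring $E^0(BB)$ is local, and it is finite and free over $E^0$. Its spectrum is $\mathrm{Hom}(B^*,\mathbf G)$, and restriction from $A$ to $B$ is surjective.

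Choose a homomorphism $E^0\to\overline{\mathbf Q}_p$ whose image is finite over $\mathbf Z_p$. The group of $\overline{\mathbf Q}_p$-points of $\mathbf G$ is then $(\mathbf Q_p/\mathbf Z_p)^n$, so it admits an injection from $A^*$. This injection defines a homomorphism $E^0(BA)\to\overline{\mathbf Q}_p$. Let $\mathfrak p=(f_1,\dots,f_s)$ be its kernel. Then $p\notin\mathfrak p$, and $E^0(BA)/\mathfrak p$ is a domain, finite over $\mathbf Z_p$.

Each $f_i$ is an equivariant endomorphism of the $E$-module $E$. We set
$$M=E/f_1\otimes_E\cdots\otimes_EE/f_s\qquad\text{and}\qquad R_A=\mathrm{End}_E(M).$$
All the $f_i$ act nilpotently on $M$ and on $R_A$.

Let $B$ be a proper subgroup. An injection defined on $A^*$ does not factor through $B^*$. So $E^0(BB)/\mathfrak pE^0(BB)$ is a proper quotient of the domain above, and hence is a finite ring. It follows that every element of the maximal ideal of $E^0(BB)$ acts nilpotently on the $B$-spectra $M$ and $R_A$.

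This applies to the Euler classes $c_1,\dots,c_m$ of characters $L_1,\dots,L_m$ generating $B^*$. Hence $R_A$ lies in the thick subcategory generated by $R_A/(c_1,\dots,c_m)$. By the Thom isomorphism, this quotient is $R_A\otimes S^Y$, where $Y$ is the product of the unit circles of the $L_i$. Since $B$ acts freely on $Y$, it is nilpotent. Thus $R_A^{tB}=0$.

Suppose that $R_A^{tA}=0$ as well. Then the $R_A$-module $M$ is a nilpotent $A$-spectrum. By the case $B=1$ above, $p$ acts nilpotently on the underlying spectrum of $M$. By Lemma 1.2 (b), it then acts nilpotently on $M$ itself, and hence on $\pi_*M^{hA}$.

On the other hand, $M^{hA}$ is obtained from $E^{hA}$ by taking the cofibres of $f_1,\dots,f_s$ in turn. At each step the homotopy is finitely generated over $E^*(BA)$. By Nakayama's lemma its localization at $\mathfrak p$ stays nonzero. As $p\notin\mathfrak p$, this is a contradiction. $\square$

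*Proof of Theorem 5.1.* The conditions are necessary by Theorem 4.1. Assume that they hold. Let $R$ be the product, over all $A\in\mathcal A_G$ not in $\mathcal V$, of the rings coinduced from $R_A$ to $G$.

By the double coset formula and Shapiro's lemma, $R^{tH}$ is a finite product of the spectra $R_A^{t(A\cap gHg^{-1})}$. By Proposition 5.2, it vanishes exactly when $H$ contains no conjugate of any of these groups $A$. This means that $\mathcal A_H\subset\mathcal V$, which is equivalent to $H\in\mathcal V$. $\square$

## 6. What elementary abelian subgroups detect

The examples of Section 5 have finite chromatic height. We finish by showing that this is the only way in which the theorem of Aljadeff and Ginosar can fail for ring spectra.

**Theorem 6.1.** *Let $R$ be a ring in $G$-spectra and let $p$ be a prime. The following conditions are equivalent.*

1) *$F\otimes R^{tG}=0$ for some nonzero finite $p$-torsion spectrum $F$.*
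2) *$H\mathbf F_p\otimes R^{tG}=0$.*
3) *$(H\mathbf F_p\otimes R)^{tG}=0$.*
4) *$(H\mathbf F_p\otimes R)^{tV}=0$ for each elementary abelian $p$-subgroup $V$.*

*In particular, they all hold if $R$ has a norm one element for each such $V$.*

*Proof.* 1) $\Rightarrow$ 2): The spectrum $H\mathbf F_p\otimes F$ is a nonzero sum of shifts of $H\mathbf F_p$.

2) $\Rightarrow$ 3): The natural map $H\mathbf F_p\otimes R^{tG}\to(H\mathbf F_p\otimes R)^{tG}$ preserves the class of the unit. Now use Proposition 1.3.

3) $\Leftrightarrow$ 4): One direction is restriction. For the other, $H\mathbf F_p$ lies in the thick tensor ideal generated by the $S^{G/V}$, by [4] and [15]. So 4) implies that $H\mathbf F_p\otimes H\mathbf F_p\otimes R$ is nilpotent. So is its retract $H\mathbf F_p\otimes R$.

3) $\Rightarrow$ 1): Regard $BP$ as the quotient of $MU_{(p)}$ by a regular sequence, and put
$$P(h)=BP/(p,v_1,\dots,v_{h-1}).$$
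These $MU$-modules are rings by [19], and their colimit is $H\mathbf F_p$. By Proposition 1.3, the map $J^e\to C_{e+1}\otimes H\mathbf F_p\otimes R$ is null for some $e$. Since (1.1) preserves colimits, this remains true with $H\mathbf F_p$ replaced by some $P(h)$, $h\ge1$. So $P(h)\otimes R$ is nilpotent.

Let $F$ be a finite spectrum of type $h$ (see [12]). The elements $p,v_1,\dots,v_{h-1}$ are nilpotent in the ring $MU_*\mathrm{End}(F)$, so they act nilpotently on the $MU$-module $MU\otimes F$. This module therefore lies in the thick subcategory generated by its quotient by these elements. Tensoring over $MU$ with $BP$, we see that $BP\otimes F$ lies in the thick subcategory generated by $P(h)\otimes F$. Hence $BP\otimes F\otimes R$ is nilpotent.

The spectrum $MU_{(p)}$ is the tensor product of $BP$ with a sum of spheres. It follows that $MU\otimes\mathrm{End}(F)\otimes R$ is nilpotent. Theorem 3.1, applied to the ring $\mathrm{End}(F)\otimes R$, now gives
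$$\mathrm{End}(F)\otimes R^{tG}\simeq(\mathrm{End}(F)\otimes R)^{tG}=0.$$
Since $\mathrm{End}(F)$ is a nonzero finite $p$-torsion spectrum, this proves 1). $\square$
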